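\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mone}{\mathcal{M}_1}
\newcommand{\Cb}{\mathcal{C}_{\rm b}}
\newcommand{\Cc}{\mathcal{C}_{\rm c}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title[A short proof for path-repellent Brownian motions]
{A short proof of the many-particle limit for path-repellent Brownian motions in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ trapped Brownian motions on a fixed time interval whose paths repel each other through a pair potential of range $1/N$. A theorem of Adams, Bru and K\"onig states that their mean occupation measure satisfies a large deviation principle, with a positive-temperature version of the Gross--Pitaevskii functional as rate function. We give a short proof. Its main step is an elementary bound on mean-field partition functions, obtained by passing to the number of particles for which the partition function is largest. This bound reduces the problem to one second-moment computation for two paths. Intersection local times are not needed, and neither are the theorems of Cram\'er, Sanov, Varadhan and G\"artner--Ellis. The proof also removes the assumptions that the pair potential is square integrable and that the trap is continuous.
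\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

The ground state energy of a dilute Bose gas in a trap is asymptotically given by the Gross--Pitaevskii formula \cite{LSY00}. Adams, Bru and K\"onig \cite{ABK06a} introduced a related probabilistic model, the \emph{Hartree model}, in which each of $N$ Brownian motions is repelled by the entire paths of the others. The time horizon $\beta$ plays the role of the inverse temperature. In \cite{ABK06b} they let $N\to\infty$ at fixed $\beta$ and described the limit by a large deviation principle; see also the survey \cite{AK07}. The resulting formula for the free energy is an input to the proof by Adams, Mukherjee and Vogel \cite{AMV} that the limits $N\to\infty$ and $\beta\to\infty$ commute.

The difficulty is in the upper bound. The pair potential converges to a multiple of the Dirac measure, while Brownian occupation measures are singular in dimensions $d\ge2$. One wants to replace the interaction by a smoother one, and this appears to require control of the error on the exponential scale. We show that, because the interaction is repulsive, it is enough to control the \emph{expected} error for \emph{one} pair of paths.

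Section~\ref{sec-model} defines the model, Section~\ref{sec-results} states the theorem, and Section~\ref{sec-earlier} compares the proof with earlier work. In Section~\ref{sec-var} we write the rate function as a supremum of affine functions. Section~\ref{sec-proof} proves the theorem. The Appendix states the two textbook facts about entropy and convexity that we use.

\subsection{The model}\label{sec-model}

Fix $\beta>0$. Let $B^{(1)},B^{(2)},\dots$ be independent copies of a Brownian motion $B$ in $\R^d$ with an arbitrary initial distribution, normalised by $\E[\e^{{\rm i}k\cdot(B_t-B_0)}]=\e^{-t|k|^2}$. Let $\Mone$ be the Polish space of probability measures on $\R^d$ with the weak topology. The occupation measures and their mean,
\[
\mu_i=\frac1\beta\int_0^\beta\delta_{B^{(i)}_s}\,\d s,
\qquad
\overline\mu_N=\frac1N\sum_{i=1}^N\mu_i,
\]
are random elements of $\Mone$. We write $\Cb$ and $\Cc$ for the continuous functions on $\R^d$ that are bounded and compactly supported, respectively. The bracket $\langle\cdot,\cdot\rangle$ denotes both the integral of a function against a measure and the inner product of $L^2(\R^d)$. We also put
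\[
[\nu,\nu']_w=\iint w(x-y)\,\nu(\d x)\,\nu'(\d y).
\]

Given a trap $W$ and a pair potential $v$, let $w_N(x)=N^dv(N|x|)$. The two Hamiltonians are
\begin{align*}
H_N&=\sum_{i=1}^N\int_0^\beta W(B^{(i)}_s)\,\d s=N\beta\langle W,\overline\mu_N\rangle,\\
K_N&=\frac1{N\beta}\sum_{1\le i<j\le N}\int_0^\beta\!\!\int_0^\beta w_N(B^{(i)}_s-B^{(j)}_t)\,\d s\,\d t
=\frac\beta N\sum_{1\le i<j\le N}[\mu_i,\mu_j]_{w_N}.
\end{align*}
As in \cite{ABK06b}, the transformed measure is left unnormalised. We therefore study
\[
\Pi_N(A)=\E\big[\e^{-H_N-K_N}\mathbf 1_{\{\overline\mu_N\in A\}}\big],\qquad A\subset\Mone\text{ Borel}.
\]

\subsection{Results}\label{sec-results}

The kinetic part of the rate function is
\begin{equation}\label{Jdef}
J_\beta(\mu)=\sup_{f\in\Cb}\Big(\langle f,\mu\rangle-\frac1\beta\log\E\big[\e^{\beta\langle f,\mu_1\rangle}\big]\Big)\in[0,\infty],
\qquad\mu\in\Mone.
\end{equation}
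We work under the following hypotheses.

\medskip
\noindent\textbf{Assumption (W).} \emph{The trap $W\colon\R^d\to[0,\infty]$ is measurable and tends to $\infty$ as $|x|\to\infty$. With positive probability, $\int_0^\beta W(B_s)\,\d s<\infty$.}

\medskip
\noindent\textbf{Assumption (v).} \emph{The potential $v\colon[0,\infty)\to[0,\infty]$ is measurable, and $a:=\int_{\R^d}v(|x|)\,\d x$ is finite.}

\medskip
We put $\alpha(v)=a/(8\pi)$, so that $4\pi\alpha(v)=a/2$, and use the convention $0\cdot\infty=0$.

\begin{theorem}[Many-particle limit]\label{main}
Let $d\in\{1,2,3\}$, and suppose that (W) and (v) hold. Define $I\colon\Mone\to[0,\infty]$ by
\[
I(\mu)=
\begin{cases}
J_\beta(\mu)+\langle W,\mu\rangle+4\pi\alpha(v)\|\phi\|_4^4&\text{if }\mu(\d x)=\phi^2(x)\,\d x,\\
\infty&\text{if $\mu$ has no Lebesgue density.}
\end{cases}
\]
Then $I$ has compact level sets and is not identically $\infty$. For every closed $F\subset\Mone$ and every open $O\subset\Mone$,
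\begin{equation}\label{LDP}
\limsup_{N\to\infty}\frac{\log\Pi_N(F)}{N\beta}\le-\inf_FI,
\qquad
\liminf_{N\to\infty}\frac{\log\Pi_N(O)}{N\beta}\ge-\inf_OI.
\end{equation}
\end{theorem}

This contains \cite[Th.~1.1]{ABK06b}. In that theorem the set $\{W<\infty\}$ is open, $W$ is continuous on it, and the motions start in it. With positive probability $B$ then stays until time $\beta$ in a ball on which $W$ is bounded, so (W) holds. That theorem also assumes $\int v(|x|)^2\,\d x<\infty$, a condition which its authors expected to be technical.

\begin{cor}\label{cor}
Under the same assumptions, $\frac1{N\beta}\log\E[\e^{-H_N-K_N}]\to-\min I$. If $a>0$, then $I$ has a unique minimiser $\mu_*$, and $\Pi_N/\Pi_N(\Mone)$ converges weakly to $\delta_{\mu_*}$.
\end{cor}

\subsection{Relation with earlier work}\label{sec-earlier}

The proof in \cite{ABK06b} uses the spatial continuity of intersection local times \cite{GHR84} to select a large set of paths on which all pair interactions can be smoothed at once. It applies the theorems of Cram\'er and Varadhan to the smoothed model and then removes four auxiliary parameters. Together with an iterative lower bound, this identifies a cumulant generating function. That function is shown to be differentiable, and the G\"artner--Ellis theorem is applied.\footnote{We refer to the arXiv version of December 2005. Its selection step, Lemma~3.2, seems to us incomplete. The union bound counts $\binom N{2k}$ families of $k=\lfloor\eta N/3\rfloor$ disjoint pairs of indices. There are $\binom N{2k}(2k-1)!!$ such families, and the extra factor is superexponential in $N$. The proof below uses no result of that paper.} From this argument we keep the idea of smoothing by convolution and the use of the trap for compactness.

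We know of no other proof of the theorem. There are general large deviation principles for mean-field Gibbs measures with singular interactions. Some rest on approximation arguments built on Sanov's theorem \cite{ES02,LW18,HHMT20}, others on variational arguments in the tradition of Messer and Spohn \cite{MS82,Ber16,GZ17}. To follow these routes here, one would construct the limiting interaction on path space, control its $N$-dependent approximation, and then identify the contracted rate function. In our proof no limiting interaction is constructed.

Our main tool is Lemma~\ref{compare}. Its closest relatives are the recent bounds on partition functions of centred singular kernels in \cite{DG25,DJ26,WZ26,DGR26}. In particular, Wang and Zhao \cite{WZ26} also split their kernel into a positive semidefinite part with controlled diagonal and a small remainder, and they use a Mayer--Penrose expansion. These papers obtain bounds of order one, which is much more than the bound $\e^{o(N)}$ needed here.

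Three ingredients of Lemma~\ref{compare} are classical: Onsager's comparison with a positive semidefinite kernel \cite{Ons39}, the bound on correlation functions obtained by dropping repulsive terms (see \cite{Rue69}), and the Gibbs--Bogoliubov form of Jensen's inequality. What we add is the choice of the particle number that maximises the partition function; we have not seen it used for this purpose. Lemma~\ref{moment} is a version of the standard Fourier computation behind intersection local times \cite{GHR84,Che10}. The entropy formula for $J_\beta$ and the change of measure in the lower bound are standard in large deviation theory \cite{DE97,DZ98}. All these steps are proved below.

\section{Variational analysis}\label{sec-var}

Let $P$ be the law of $\mu_1$. For a probability measure $Q$ on $\Mone$, let $m(Q)=\int\nu\,Q(\d\nu)\in\Mone$ be its barycentre. For $\mu\in\Mone$, let $\|\mu\|_2$ be the $L^2$-norm of its density, and $\|\mu\|_2=\infty$ if there is no density.

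We use the Fourier transform $\widehat w(k)=\int\e^{-{\rm i}k\cdot x}w(x)\,\d x$, and likewise for measures. The measure $\rho=m(P)$ is the time average of the laws of $B_s$. Hence
\begin{equation}\label{rdef}
|\widehat\rho(k)|\le r(k):=\frac1\beta\int_0^\beta\e^{-s|k|^2}\,\d s\le\min\Big\{1,\frac1{\beta|k|^2}\Big\}.
\end{equation}
Since $d\le3$, we have $r\in L^2(\R^d)$. This is our only use of the restriction on $d$. By Plancherel's theorem, $\|\rho\|_2<\infty$.

For $f\in\Cb$ put
\begin{equation}\label{tilt}
\Lambda(f)=\frac1\beta\log\E\big[\e^{\beta\langle f-W,\mu_1\rangle}\big],
\qquad
P_f(\d\nu)=\e^{\beta\langle f-W,\nu\rangle-\beta\Lambda(f)}\,P(\d\nu).
\end{equation}
By (W), $\Lambda(f)$ is finite. Thus $P_f$ is a probability measure, and $P_f\le M_fP$ for a constant $M_f$.

\subsection{Two formulas for $J_\beta$}

We write $\Ent(Q|R)$ for the relative entropy; see the Appendix.

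\begin{lemma}\label{dual}
For every $\mu\in\Mone$,
\begin{align}
\beta J_\beta(\mu)&=\min\{\Ent(Q|P)\colon m(Q)=\mu\},\label{Jent}\\
J_\beta(\mu)+\langle W,\mu\rangle&=\sup_{f\in\Cb}\big(\langle f,\mu\rangle-\Lambda(f)\big).\label{JW}
\end{align}
\end{lemma}

\begin{proof}
Let $R$ be a probability measure on $\Mone$, and put $S_R(\mu)=\inf\{\Ent(Q|R)\colon m(Q)=\mu\}$. The map $m$ is affine and continuous, and $\Ent(\cdot|R)$ is convex with compact level sets. So the infimum is attained, and $S_R$ is convex with compact level sets. Extend $S_R$ by $\infty$ to all finite signed measures. By \eqref{Gibbs}, its Legendre transform at $\beta f$ is
\[
\sup_Q\Big(\int\beta\langle f,\nu\rangle\,Q(\d\nu)-\Ent(Q|R)\Big)=\log\int\e^{\beta\langle f,\nu\rangle}\,R(\d\nu).
\]
Convex duality \eqref{FM} now gives
\begin{equation}\label{SR}
S_R(\mu)=\sup_{f\in\Cb}\Big(\beta\langle f,\mu\rangle-\log\int\e^{\beta\langle f,\nu\rangle}\,R(\d\nu)\Big).
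\end{equation}
For $R=P$ this is \eqref{Jent}. Next take $R=P_0$, the measure in \eqref{tilt} with $f=0$. We have
\[
\Ent(Q|P_0)=\Ent(Q|P)+\beta\langle W,m(Q)\rangle+\beta\Lambda(0),
\]
where both sides are infinite unless $Q\ll P_0$. Hence
\begin{equation}\label{SP0}
S_{P_0}(\mu)=\beta\big(J_\beta(\mu)+\langle W,\mu\rangle+\Lambda(0)\big).
\end{equation}
The logarithm in \eqref{SR} now equals $\beta\Lambda(f)-\beta\Lambda(0)$, and \eqref{JW} follows.
\end{proof}

\subsection{Analysis of $I$}

For $f\in\Cb$ and $g\in\Cc$, define a continuous affine function on $\Mone$ by
\[
\ell_{f,g}(\mu)=\langle f,\mu\rangle-\Lambda(f)+a\big(\langle g,\mu\rangle-\tfrac12\|g\|_2^2\big).
\]
For $t\in\R$, let $C_t$ be the closure of $\{\mu\in\Mone\colon\langle W,\mu\rangle\le t\}$. Since $W(x)\to\infty$ as $|x|\to\infty$, Prohorov's theorem shows that $C_t$ is compact.

\begin{lemma}\label{affine}
We have $I=\sup_{f\in\Cb,\,g\in\Cc}\ell_{f,g}$. Moreover, $I$ has compact level sets and is not identically $\infty$.
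\end{lemma}

\begin{proof}
If $J_\beta(\mu)<\infty$, then \eqref{Jent} gives $\mu=m(Q)$ with $Q\ll P$. So $\mu\ll\rho$, and $\mu$ has a density. Therefore
\begin{equation}\label{Ishort}
I(\mu)=J_\beta(\mu)+\langle W,\mu\rangle+\tfrac a2\|\mu\|_2^2\qquad\text{for all }\mu\in\Mone.
\end{equation}
Next, $\sup_{g\in\Cc}(\langle g,\mu\rangle-\frac12\|g\|_2^2)=\frac12\|\mu\|_2^2$. If $\|\mu\|_2<\infty$, this holds because $\Cc$ is dense in $L^2$. Conversely, if the supremum is finite, then $g\mapsto\langle g,\mu\rangle$ is bounded for the $L^2$-norm, so $\|\mu\|_2<\infty$ by the Riesz representation theorem. Together with \eqref{JW}, this proves the first claim.

It follows that $\{I\le t\}$ is a closed subset of $C_t$, hence compact. Finally, let $\mu=m(P_0)$. Then $S_{P_0}(\mu)=0$ and $\mu\le M_0\rho$, so $I(\mu)<\infty$ by \eqref{SP0} and \eqref{Ishort}.
\end{proof}

\section{Large-$N$ behaviour: proof of Theorem~\ref{main}}\label{sec-proof}

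The theorem follows from two bounds.

\begin{prop}\label{bounds}
\begin{enumerate}
\item[(i)] For all $f\in\Cb$ and $g\in\Cc$,
\[
\E\big[\e^{-H_N-K_N+N\beta\ell_{f,g}(\overline\mu_N)}\big]\le\e^{o(N)}\qquad\text{as }N\to\infty.
\]
\item[(ii)] For all open $O\subset\Mone$ and all $\mu\in O$,
\[
\liminf_{N\to\infty}\frac1{N\beta}\log\Pi_N(O)\ge-I(\mu).
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{affine} and part (ii), only the upper bound in \eqref{LDP} remains. Let $F$ be closed and $t<\inf_FI$. If $\overline\mu_N\notin C_t$, then $H_N>N\beta t$. Hence $\Pi_N(F\setminus C_t)\le\e^{-N\beta t}$. By Lemma~\ref{affine}, the open sets $\{\ell_{f,g}>t\}$ cover the compact set $F\cap C_t$, so finitely many of them do. By part (i) and Markov's inequality, each has $\Pi_N$-measure at most $\e^{-N\beta t+o(N)}$. Thus $\Pi_N(F)\le\e^{-N\beta t+o(N)}$. Now let $t\uparrow\inf_FI$.
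\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The infimum of $I$ is attained because the level sets are compact. The first claim is \eqref{LDP} with $F=O=\Mone$. If $a>0$, then \eqref{Ishort} shows that $I$ is strictly convex where it is finite, so the minimiser $\mu_*$ is unique. By compactness again, $\inf_FI>\min I$ for every closed $F$ not containing $\mu_*$. For such $F$, \eqref{LDP} gives $\Pi_N(F)/\Pi_N(\Mone)\to0$.
\end{proof}

Sections~\ref{sec-compare} and~\ref{sec-moment} provide the two estimates needed for part (i), which is proved in Section~\ref{sec-upper}. Part (ii) is proved in Section~\ref{sec-lower}.

\subsection{Heuristics and a comparison inequality}\label{sec-compare}

Formally, $K_N$ is close to $N\beta\frac a2\|\overline\mu_N\|_2^2$. If the two were equal, Proposition~\ref{bounds}(i) would follow from $\|\overline\mu_N-g\|_2^2\ge0$. This reasoning fails because $w_N$ need not be positive definite and because $K_N$ lacks the terms $i=j$. It does work for a suitably smoothed interaction. The next lemma transfers the conclusion to any kernel that is bounded below and close to the smoothed one in $L^1$.

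\begin{lemma}[Comparison inequality]\label{compare}
Let $X_1,X_2,\dots$ be i.i.d.\ with values in a measurable space $\mathcal X$, and let $b,c\in[0,\infty)$. Let $D\colon\mathcal X^2\to[-b,\infty]$ and $G\colon\mathcal X^2\to[-c,c]$ be symmetric and measurable. Suppose that $\sum_{i,j=1}^nG(x_i,x_j)\ge0$ for all $n$ and all $x_1,\dots,x_n\in\mathcal X$. Then, for every $N\ge1$,
\[
\log\E\Big[\exp\Big\{-\frac1N\sum_{1\le i<j\le N}D(X_i,X_j)\Big\}\Big]
\le\frac c2+\frac N2\,\e^{2b}\,\E\big[(G-D)^+(X_1,X_2)\big].
\]
\end{lemma}

\begin{proof}
Fix $N$. For $0\le n\le N$, put
\[
U_n=\frac1N\sum_{1\le i<j\le n}D(X_i,X_j),\qquad Z_n=\E[\e^{-U_n}]<\infty.
\]
Note that the prefactor is $1/N$ for every $n$. \emph{Choose $n\in\{0,\dots,N\}$ for which $Z_n$ is largest.} It suffices to bound $\log Z_n$. Since $Z_0=Z_1=1$, we have $Z_n\ge1$ and may assume $n\ge2$. Let $\widetilde\E$ denote expectation under the probability measure with density $\e^{-U_n}/Z_n$.

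Fewer than $2N$ terms of $U_n$ involve $X_1$ or $X_2$, and each is at least $-b/N$. The sum of the other terms is independent of $(X_1,X_2)$ and has the law of $U_{n-2}$. So, for every measurable $\psi\ge0$,
\begin{equation}\label{marginal}
\widetilde\E[\psi(X_1,X_2)]\le\e^{2b}\,\frac{Z_{n-2}}{Z_n}\,\E[\psi(X_1,X_2)]\le\e^{2b}\,\E[\psi(X_1,X_2)].
\end{equation}

The hypothesis on $G$ gives $\sum_{1\le i<j\le n}G(X_i,X_j)\ge-nc/2$. Therefore
\[
U_n\ge-\frac c2-Y,\qquad\text{where }Y=\frac1N\sum_{1\le i<j\le n}(G-D)^+(X_i,X_j).
\]
The variable $Y$ is bounded, and Jensen's inequality yields
\[
\frac1{Z_n}\ge\widetilde\E[\e^{U_n}]\ge\widetilde\E[\e^{-c/2-Y}]\ge\e^{-c/2-\widetilde\E[Y]}.
\]
Thus $\log Z_n\le c/2+\widetilde\E[Y]$. By symmetry, $\widetilde\E[Y]=\frac1N\binom n2\widetilde\E[(G-D)^+(X_1,X_2)]$. Since $\frac1N\binom n2\le\frac N2$, the claim follows from \eqref{marginal}.
\end{proof}

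\subsection{A moment estimate for two paths}\label{sec-moment}

Recall the function $r\in L^2(\R^d)$ from \eqref{rdef}.

\begin{lemma}\label{moment}
For every $w\in L^1(\R^d)$, the integral $[\mu_1,\mu_2]_w$ converges absolutely almost surely, and
\begin{equation}\label{momentbound}
\Big(\E\big|[\mu_1,\mu_2]_w\big|\Big)^2\le\|r\|_2^2\,\|w\|_1\int|\widehat w(k)|\,r(k)^2\,\d k.
\end{equation}
\end{lemma}

\begin{proof}
By independence and Young's inequality,
\[
\E\big[[\mu_1,\mu_2]_{|w|}\big]=[\rho,\rho]_{|w|}\le\|w\|_1\|\rho\|_2^2.
\]
This proves the first claim, and it shows that the left side of \eqref{momentbound} is continuous in $w\in L^1$. So is the right side, since $\|\widehat w\|_\infty\le\|w\|_1$. We may therefore assume that $w$ is a Schwartz function.

By Fourier inversion, $[\mu_1,\mu_2]_w=(2\pi)^{-d}\int\widehat w(k)\,\overline{\widehat\mu_1(k)}\,\widehat\mu_2(k)\,\d k$. Since $\mu_1$ and $\mu_2$ are i.i.d.,
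\begin{equation}\label{second}
\E\Big[\big|[\mu_1,\mu_2]_w\big|^2\Big]=(2\pi)^{-2d}\iint\widehat w(k)\,\overline{\widehat w(l)}\,|\Gamma(k,l)|^2\,\d k\,\d l,
\end{equation}
where
\[
\Gamma(k,l)=\E\big[\,\overline{\widehat\mu_1(k)}\,\widehat\mu_1(l)\big]
=\frac1{\beta^2}\int_0^\beta\!\!\int_0^\beta\E\big[\e^{{\rm i}k\cdot B_s-{\rm i}l\cdot B_t}\big]\,\d s\,\d t.
\]
For $s\le t$, write $k\cdot B_s-l\cdot B_t=(k-l)\cdot B_s-l\cdot(B_t-B_s)$. This shows that the last expectation has modulus at most $\e^{-s|k-l|^2-(t-s)|l|^2}$. The case $t\le s$ is symmetric. Hence $|\Gamma(k,l)|\le r(k-l)(r(k)+r(l))$, and so
\[
|\Gamma(k,l)|^2\le2\,r(k-l)^2\big(r(k)^2+r(l)^2\big).
\]
By symmetry in $k$ and $l$, and since $4(2\pi)^{-2d}\le1$, the quantity \eqref{second} is at most
\[
\iint|\widehat w(k)|\,|\widehat w(l)|\,r(k-l)^2\,r(k)^2\,\d k\,\d l.
\]
Use $|\widehat w(l)|\le\|w\|_1$ and integrate over $l$. The Cauchy--Schwarz inequality then gives \eqref{momentbound}.
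\end{proof}

\subsection{Proof of the upper bound, Proposition~\ref{bounds}(i)}\label{sec-upper}

Let $\E_f$ denote the expectation under which $\mu_1,\mu_2,\dots$ are i.i.d.\ with law $P_f$. For $\nu,\nu'\in\Mone$, put
\[
D_N(\nu,\nu')=\beta[\nu,\nu']_{w_N}-\beta a\langle g,\nu+\nu'\rangle+\beta a\|g\|_2^2.
\]
This kernel is symmetric. Since $w_N\ge0$, we have $D_N\ge-b$ with $b=2\beta a\|g\|_\infty$, which does not depend on $N$. Summing over pairs gives
\[
\frac1N\sum_{1\le i<j\le N}D_N(\mu_i,\mu_j)=K_N-(N-1)\beta a\big(\langle g,\overline\mu_N\rangle-\tfrac12\|g\|_2^2\big).
\]
By the definitions of $P_f$ and $\ell_{f,g}$, it follows that
\begin{equation}\label{reduce}
\E\big[\e^{-H_N-K_N+N\beta\ell_{f,g}(\overline\mu_N)}\big]
\le\e^{b/2}\,\E_f\Big[\exp\Big\{-\frac1N\sum_{1\le i<j\le N}D_N(\mu_i,\mu_j)\Big\}\Big].
\end{equation}

Let $\kappa$ be the standard Gaussian density on $\R^d$, and let $\kappa_N(x)=N^{1/2}\kappa(N^{1/(2d)}x)$. These functions form an even approximate identity with $\|\kappa_N\|_2^2=\sqrt N\|\kappa\|_2^2$. We compare $D_N$ with
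\[
G_N(\nu,\nu')=\beta a\,\langle\kappa_N*\nu-g,\;\kappa_N*\nu'-g\rangle.
\]
This kernel is symmetric, and $\sum_{i,j}G_N(\nu_i,\nu_j)=\beta a\|\sum_i(\kappa_N*\nu_i-g)\|_2^2\ge0$. Moreover,
\[
|G_N|\le c_N:=\beta a\,(\|\kappa_N\|_2+\|g\|_2)^2=O(\sqrt N).
\]
By Lemma~\ref{compare}, the right side of \eqref{reduce} is at most $\e^{o(N)}$, provided that
\begin{equation}\label{L1}
\lim_{N\to\infty}\E_f\big|(G_N-D_N)(\mu_1,\mu_2)\big|=0.
\end{equation}

To prove \eqref{L1}, put $u_N=a\,\kappa_N*\kappa_N-w_N$. Expanding the inner product gives, almost surely,
\[
(G_N-D_N)(\mu_1,\mu_2)=\beta[\mu_1,\mu_2]_{u_N}+\beta a\langle g-\kappa_N*g,\;\mu_1+\mu_2\rangle.
\]
Since $P_f\le M_fP$, the expectation in \eqref{L1} is at most
\[
\beta M_f^2\,\E\big|[\mu_1,\mu_2]_{u_N}\big|+2\beta a\|g-\kappa_N*g\|_\infty.
\]
The second term tends to zero because $g$ is uniformly continuous. For the first term, note that $|\widehat u_N|\le\|u_N\|_1\le2a$ and that, for each $k$,
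\[
\widehat u_N(k)=a\,\widehat\kappa\big(N^{-1/(2d)}k\big)^2-\widehat w_1(k/N)\longrightarrow a-a=0.
\]
So the first term tends to zero by Lemma~\ref{moment} and dominated convergence. \qed

\subsection{Proof of the lower bound, Proposition~\ref{bounds}(ii)}\label{sec-lower}

We may assume $I(\mu)<\infty$. By \eqref{Jent}, there is a probability measure $Q=qP$ with $m(Q)=\mu$ and $\int\log q\,\d Q=\beta J_\beta(\mu)$. Under $\Q$, let $\mu_1,\mu_2,\dots$ be i.i.d.\ with law $Q$. Since $\mu$ has a density and $\|w_N\|_1=a$, Young's inequality gives $[\mu,\mu]_{w_N}\le a\|\mu\|_2^2$. Hence
\begin{equation}\label{energy}
\begin{aligned}
\E_\Q[H_N+K_N]&=N\beta\langle W,\mu\rangle+\beta\,\frac{N-1}2\,[\mu,\mu]_{w_N}\\
&\le N\beta\big(\langle W,\mu\rangle+\tfrac a2\|\mu\|_2^2\big).
\end{aligned}
\end{equation}

Fix $\delta>0$ and consider the event
\[
A_N=\Big\{\overline\mu_N\in O,\ \prod_{i=1}^Nq(\mu_i)\le\e^{N\beta(J_\beta(\mu)+\delta)}\Big\}.
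\]
The set $O$ contains a neighbourhood of $\mu$ defined by finitely many test functions $h\in\Cb$. The law of large numbers for the variables $\langle h,\mu_i\rangle$ and $\log q(\mu_i)$ therefore gives $\Q(A_N)\to1$. We change the measure on $A_N$ and apply Jensen's inequality under $\Q(\,\cdot\,|A_N)$. Since $H_N+K_N\ge0$, we obtain, for large $N$,
\begin{align*}
\Pi_N(O)&\ge\e^{-N\beta(J_\beta(\mu)+\delta)}\,\E_\Q\big[\e^{-H_N-K_N}\mathbf 1_{A_N}\big]\\
&\ge\e^{-N\beta(J_\beta(\mu)+\delta)}\,\Q(A_N)\exp\Big\{-\frac{\E_\Q[H_N+K_N]}{\Q(A_N)}\Big\}.
\end{align*}
By \eqref{energy} and \eqref{Ishort}, $\liminf_{N\to\infty}\frac1{N\beta}\log\Pi_N(O)\ge-I(\mu)-\delta$. Let $\delta\downarrow0$. \qed

\section{Appendix}

\subsection{Relative entropy}

Let $Q$ and $R$ be probability measures on a Polish space. Put $\Ent(Q|R)=\int\log\frac{\d Q}{\d R}\,\d Q$ if $Q\ll R$, and $\Ent(Q|R)=\infty$ otherwise. The function $\Ent(\cdot|R)$ is nonnegative and convex, and its level sets are weakly compact \cite[Lemma~1.4.3]{DE97}. For every bounded measurable function $\Phi$,
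\begin{equation}\label{Gibbs}
\log\int\e^\Phi\,\d R=\sup_Q\Big(\int\Phi\,\d Q-\Ent(Q|R)\Big);
\end{equation}
see \cite[Prop.~1.4.2]{DE97}.

\subsection{Convex duality}

Let $\mathcal V$ be a locally convex Hausdorff space with dual $\mathcal V^*$. Let $S\colon\mathcal V\to(-\infty,\infty]$ be convex, lower semicontinuous and not identically $\infty$. Its Legendre transform is $S^*(\lambda)=\sup_{x\in\mathcal V}(\lambda(x)-S(x))$. The Fenchel--Moreau theorem \cite[Lemma~4.5.8]{DZ98} states that
\begin{equation}\label{FM}
S(x)=\sup_{\lambda\in\mathcal V^*}\big(\lambda(x)-S^*(\lambda)\big),\qquad x\in\mathcal V.
\end{equation}
In Lemma~\ref{dual}, $\mathcal V$ is the space of finite signed measures on $\R^d$ with the topology generated by $\Cb$, so that $\mathcal V^*=\Cb$.

\end{document}
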